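\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\schub}[1]{\mathfrak{S}_{#1}}
\newcommand{\ev}{\operatorname{ev}_0}
\newcommand{\im}{\operatorname{im}}
\newcommand{\syt}{\operatorname{SYT}}

\title[Two-row Springer fiber components]{Schubert cycle positivity for two-row Springer fiber components via the Fomin--Stanley product}
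\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Spink and Tewari, conjectured by Precup and
Sabando-Alvarez, that the Schubert cycle expansion of a two-row Springer fiber component
counts flagged reduced words. On such a component the Fomin--Stanley generating function
of the Schubert polynomials collapses to a product with one factor for each arc of the
associated matching, and the expansion is its top-degree term. This also answers a question
of Spink and Tewari about pipe dreams.

Separately, we recover their identification of the integral Springer representation with the
span of the Specht polynomials, for every partition, by comparing leading terms.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are complex, and all (co)homology has integer coefficients. Write
$\Fl_n=\GL_n/B$ for the variety of complete flags $V_\bullet=(V_0\subset\cdots\subset V_n)$
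in $\CC^n$, where $B$ is the upper triangular subgroup, and put
\[
\cB_M\coloneqq\{V_\bullet\in\Fl_n \mid MV_m\subset V_m\text{ for all }m\}
\]
for an $n\times n$ matrix $M$. When $N$ is nilpotent with Jordan block sizes $\lambda$,
this is the \emph{Springer fiber} $\cB_\lambda\coloneqq\cB_N$. It has one irreducible
component $\cB_T$ for each standard Young tableau $T\in\syt(\lambda)$ \cite{Spa76}.
Springer asked for the coefficients $h_w^{\cB_T}$ in the expansion
\[
[\cB_T]=\sum_{w\in S_n}h^{\cB_T}_w\,[X^w]\in H_\bullet(\Fl_n),
\qquad X^w\coloneqq\overline{BwB/B}.
\]
G\"uemes \cite{Gu89} found them for hooks, and Spink--Tewari \cite{ST25} for the components
that are Richardson varieties. For two-row shapes a rule was conjectured by
Precup and Sabando-Alvarez \cite[Conjecture 2]{PSA26} and proved by Spink and Tewari
\cite{ST26a}. The purpose of this note is to give a simpler proof of that rule.

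\subsection{Two-row Springer fiber components}
Let $\lambda=(n-k,k)$. A \emph{packed noncrossing matching} $\cM$ of $[n]=\{1,\dots,n\}$
with $k$ arcs is a set of $k$ disjoint pairs $(i,j)$, $i<j$, such that no two arcs cross and
no unmatched point lies under an arc. Placing the right endpoints in the second row and all
other points in the first gives a bijection $\cM\mapsto T$ onto $\syt(\lambda)$, and we set
$\cB_\cM\coloneqq\cB_T$. A listing of the arcs is \emph{big-to-small} if every arc precedes
those nested under it.

Below, $s_a=(a,a+1)$, $\partial_a=(1-s_a)/(x_a-x_{a+1})$, and $\ev$ takes the constant term
of a polynomial. Products of noncommuting factors are written with the index increasing from
left to right.

\begin{thm}[{\cite[Theorem 6.1]{ST26a}; Section~\ref{sec:tworow}}]\label{thm:main}
Let $(i_1,j_1),\dots,(i_k,j_k)$ be any big-to-small listing of a packed noncrossing matching
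$\cM$ of $[n]$. Then $h_w^{\cB_\cM}$ counts the reduced words $s_{a_1}\cdots s_{a_k}$ of $w$
that satisfy $i_p\le a_p<j_p$ for every $p$. Equivalently, as functionals on
$H^\bullet(\Fl_n)$,
\[
\int_{\cB_\cM}=\ev\prod_{p=1}^k(\partial_{i_p}+\partial_{i_p+1}+\cdots+\partial_{j_p-1}).
\]
\end{thm}

The proof in \cite{ST26a} starts from Fung's description of $\cB_\cM$ \cite{Fun03} and the
Stroppel--Webster presentation of its cohomology \cite{SW12}. It identifies $[\cB_\cM]$ with
the class of a Levi orbit, writes that class as a composite of long-range divided
differences, and straightens the composite by interleaving it with substitutions $x_a=0$.
The long-range calculus is developed further in \cite{ST26b}.

We instead restrict all Schubert polynomials to $\cB_\cM$ at once. Their generating function
in the nilCoxeter algebra is a product with one factor for each point of $[n]$ \cite{FS94}.
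The two factors at the ends of an arc can be brought together and multiplied, which gives
\begin{equation}\label{eq:key}
\sum_{w\in S_n}\schub{w}|_{\cB_\cM}\,u_w
=\prod_{p=1}^k\bigl(1+x_{i_p}(u_{i_p}+u_{i_p+1}+\cdots+u_{j_p-1})\bigr).
\end{equation}
Theorem~\ref{thm:main} is the top-degree part of this identity. The remaining degrees answer
\cite[Question 6.7]{ST26a}, which asks for a derivation of $\schub{w}|_{\cB_\cM}$ from pipe
dreams. The argument involves no Levi orbits, degree polynomials or long-range operators.
Nor does it assume the results of \cite{Fun03,SW12}: the few relations it needs come from
one induction, starting from the definition of $\cB_T$.

\subsection{Specht polynomials and the Springer representation}
We also shorten the proof of the other principal result of \cite{ST26a}, which holds for
every $\lambda$. The \emph{degree polynomial} of a subvariety $X\subset\Fl_n$ is
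\[
\cD_X\coloneqq\sum_{a_1+\cdots+a_n=\dim X}
\Bigl(\int_Xx_1^{a_1}\cdots x_n^{a_n}\Bigr)z_1^{a_1}\cdots z_n^{a_n}.
\]
The map $[X]\mapsto\cD_X$ embeds $H_\bullet(\Fl_n)$ in $\ZZ[z_1,\dots,z_n]$, where the
Springer action of $S_n$ permutes the variables. The \emph{Springer representation} is the
span of the classes $[\cB_T]$, $T\in\syt(\lambda)$.

A filling $T$ of $\lambda$ by $1,\dots,n$ is \emph{column-strict} if its columns increase
downwards. Its \emph{Specht polynomial} $f_T$ is the product of $z_a-z_b$ over the pairs
$a<b$ that share a column, and these polynomials span the Specht module $V_\lambda$.

Cut $[n]$ into consecutive intervals $I_1,\dots,I_{\lambda_1}$ whose sizes are the column
lengths $\lambda_c^\top$, and let $\CC^n=\bigoplus_cE_c$ be the corresponding coordinate
decomposition. A right coset $\cC=S_{\lambda^\top}w$ of $S_{\lambda^\top}=\prod_cS_{I_c}$
determines the \emph{Levi--Richardson variety}
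$\cR_\cC\coloneqq\bigl(\prod_c\GL(E_c)\bigr)wB/B$. It also determines the column-strict
filling $T(\cC)$ whose $c$th column is $w^{-1}(I_c)$, and each column-strict filling comes
from exactly one coset.

\begin{thm}[{\cite[Theorem 1.1]{ST26a}; Section~\ref{sec:specht}}]\label{thm:specht}
For every partition $\lambda$ of $n$ we have $\cD_{\cR_\cC}=f_{T(\cC)}$ for all $\cC$, and
\[
\bigoplus_{T\in\syt(\lambda)}\ZZ[\cB_T]
=\ZZ\{[\cR_\cC]\mid \cC\in S_{\lambda^\top}\backslash S_n\}\subset H_\bullet(\Fl_n).
\]
Thus degree polynomials identify the Springer representation with $V_\lambda$ over $\ZZ$.
\end{thm}

The proof in \cite{ST26a} uses the integral Tanisaki presentation of
$H^\bullet(\cB_\lambda)$ and Specht modules modulo primes. We replace both by the
observation that $\cD_{\cB_T}$ and $f_T$ have the same leading term. Our proofs of the two
theorems are independent of each other.

\begin{rem}
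The new step is the factorization \eqref{eq:key}. The other ingredients have the following
sources.
\begin{enumerate}
\item[(a)] The relations in Lemma~\ref{lem:relations} are due to Stroppel--Webster
\cite[Theorem 9]{SW12}, with a correction to the proof in \cite[Theorem 5.7]{ST26a}.
Deleting a shortest arc to obtain a $\PP^1$-bundle is a standard device
\cite{Fun03,CK08,SW12}. A reader who grants \cite[Theorem 5.7]{ST26a} needs only
Lemma~\ref{lem:factor}.
\item[(b)] In Section~\ref{sec:specht}, the computation of $\cD_{\cR_\cC}$ is that of
\cite[Theorem 3.1]{ST26a}. The idea of degenerating a diagonalizable matrix to $N$ is
Precup's, as reported in \cite[Section 3.1]{ST26a}.
\item[(c)] The projection in Lemma~\ref{lem:leading} is Spaltenstein's \cite{Spa76}, and the
monomials there are the top-degree members of the basis of Garsia--Procesi \cite{GP92}.
For two rows, the resulting unitriangularity corresponds to that of the Specht-to-web
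transition matrix \cite{RT19}.
\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Schubert polynomials and the nilCoxeter algebra}
Let $\cF_m$ be the tautological bundle of rank $m$ on $\Fl_n$ and
$x_m=-c_1(\cF_m/\cF_{m-1})$. We use the same symbols for their restrictions to subvarieties.
The Schubert polynomials $\schub{w}(x_1,\dots,x_n)$ represent the basis dual to the classes
$[X^w]$, and $\int_{X^w}=\ev\partial_w$, where
$\partial_w=\partial_{a_1}\cdots\partial_{a_\ell}$ for a reduced word
$s_{a_1}\cdots s_{a_\ell}$ of $w$ \cite{BGG73,LS82}. In particular
\begin{equation}\label{eq:duality}
h^X_w=\int_X\schub{w}\qquad\text{for every subvariety }X\subset\Fl_n.
\end{equation}

The \emph{nilCoxeter algebra} has $\ZZ$-basis $\{u_w\mid w\in S_n\}$ and generators
$u_a\coloneqq u_{s_a}$. A product $u_{a_1}\cdots u_{a_\ell}$ equals $u_w$ if
$s_{a_1}\cdots s_{a_\ell}$ is a reduced word of $w$, and vanishes if the word is not reduced.
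So $u_a$ and $u_b$ commute when $|a-b|\ge2$, and $u_w\mapsto\partial_w$ is a ring
homomorphism. The scalars $x_m$ commute with all $u_w$.

\begin{fact}[{Fomin--Stanley \cite{FS94}}]\label{fact:FS}
Let $A_a(x)=(1+xu_{n-1})(1+xu_{n-2})\cdots(1+xu_a)$ for $a<n$, and $A_n(x)=1$. Then
\[
\sum_{w\in S_n}\schub{w}(x_1,\dots,x_n)\,u_w=A_1(x_1)A_2(x_2)\cdots A_n(x_n).
\]
\end{fact}

Multiplied out, this is the usual formula for $\schub{w}$ as a sum over reduced pipe dreams
\cite{BJS93,BB93}. The factor $A_a(x_a)$ records the crosses in row $a$.

\subsection{Springer fiber components}
The \emph{type} of an $N$-stable subspace $V$ is the Jordan type of $N|_V$. Its first $c$
columns contain $\dim(V\cap\ker N^c)$ boxes in total, and deleting its first column gives the
type of $NV$. For $T\in\syt(\lambda)$, let $\mathring\cB_T\subset\cB_\lambda$ be the set of
flags in which each $V_m$ has as its type the shape formed by the entries $1,\dots,m$ of $T$.

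\begin{fact}[{Spaltenstein \cite{Spa76}; see also \cite{St88,vL00}}]\label{fact:spa}
Each $\mathring\cB_T$ is locally closed and irreducible of dimension
$d_\lambda\coloneqq\sum_c\binom{\lambda_c^\top}{2}$. The closures $\cB_T$ are the irreducible
components of $\cB_\lambda$.
\end{fact}

Note that $d_{(n-k,k)}=k$. Since $\GL_n$ is connected, $[\cB_T]$ does not depend on the
choice of $N$ of type $\lambda$.

\begin{rem}
One can instead label components by the types of the quotients $\CC^n/V_m$, as in
\cite[Definition 2.2]{ST26a}. This replaces $T$ by its evacuation \cite{vL00} and has no
effect on Theorem~\ref{thm:specht}. In Theorem~\ref{thm:main}, what matters is the variety
attached to $\cM$. Ours is the one specified by Fung's equations in
\cite[Proposition 5.3]{ST26a} and \cite{PSA26}, so that $N^{(j-i+1)/2}V_j=V_{i-1}$ for each
arc $(i,j)$. Indeed, those equations pass from $\cM'$ to $\cM$ in \eqref{eq:insert} below.
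\end{rem}

\section{Schubert cycle expansions of two-row components}\label{sec:tworow}

Fix $\cM$ and a big-to-small listing $(i_1,j_1),\dots,(i_k,j_k)$ of its arcs.

\subsection{Chern classes on a component}

\begin{lem}\label{lem:relations}
In $H^\bullet(\cB_\cM)$ we have
\begin{equation}\label{eq:relations}
x_j=-x_i\ \text{ and }\ x_i^2=0\ \text{ for }(i,j)\in\cM,
\qquad x_a=0\ \text{ for unmatched }a.
\end{equation}
Moreover $\int_{\cB_\cM}x_{i_1}\cdots x_{i_k}=1$.
\end{lem}

\begin{proof}
Induct on $k$. If $k=0$ then $\cB_\cM$ is a point. Otherwise $\dim\ker N=2$, and a shortest
arc has the form $(i,i+1)$. Delete this arc and renumber to obtain a matching $\cM'$ of
$[n-2]$. The subspace $\im N$ has type $(n-k-1,k-1)$, so we have a component
$\cB_{\cM'}\subset\Fl(\im N)$. The flags
\begin{equation}\label{eq:insert}
W_0\subset\cdots\subset W_{i-1}\subset L\subset N^{-1}W_{i-1}\subset\cdots\subset N^{-1}W_{n-2},
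\end{equation}
with $W_\bullet\in\cB_{\cM'}$ and $L$ arbitrary, form a $\PP^1$-bundle $Z$ over
$\cB_{\cM'}$. This is an irreducible closed subvariety of $\Fl_n$ of dimension $k$.

We claim that $Z=\cB_\cM$. Take $V_\bullet\in\mathring\cB_\cM$. The types of
$V_{i-1},V_i,V_{i+1}$ have the form $(a,b)$, $(a+1,b)$, $(a+1,b+1)$, so
\[
NV_{i+1}\subset V_i\cap\ker N^a=V_{i-1}.
\]
As $\dim\ker N=2$, this forces $\ker N\subset V_{i+1}$ and $NV_{i+1}=V_{i-1}$. Hence
$V_\bullet$ has the form \eqref{eq:insert}, with $W_m=V_m$ for $m\le i-1$ and
$W_m=NV_{m+2}$ for $m\ge i-1$. Applying $N$ deletes the first column of a type, so
$W_\bullet\in\mathring\cB_{\cM'}$. Thus $\cB_\cM\subset Z$, and equality holds because both
have dimension $k$.

On $Z$ we have $V_m/V_{m-1}=W_m/W_{m-1}$ for $m<i$, while $N$ identifies $V_{m+2}/V_{m+1}$
with $W_m/W_{m-1}$ for $m\ge i$. So the classes $x_m$ with $m\ne i,i+1$ are the pullbacks of
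the corresponding classes on $\cB_{\cM'}$, and they satisfy \eqref{eq:relations} by
induction. For the deleted arc, the exact sequence
\[
0\to\ker N\to\cF_{i+1}\xrightarrow{\,N\,}\cF_{i-1}\to0
\]
has trivial first term, so taking total Chern classes gives $(1-x_i)(1-x_{i+1})=1$. That is,
$x_{i+1}=-x_i$ and $x_i^2=0$. Finally, $x_i$ has degree $1$ on the fibers of
$Z\to\cB_{\cM'}$, so the integral for $\cM$ equals the integral for $\cM'$.
\end{proof}

\subsection{Factoring the generating function}

\begin{lem}\label{lem:factor}
If elements $x_1,\dots,x_n$ of a commutative ring satisfy \eqref{eq:relations}, then
\[
\sum_{w\in S_n}\schub{w}(x_1,\dots,x_n)\,u_w
=\prod_{p=1}^k\bigl(1+x_{i_p}(u_{i_p}+\cdots+u_{j_p-1})\bigr).
\]
\end{lem}

\begin{proof}
Put $U_a=u_a+\cdots+u_{n-1}$, with $U_n=0$. Every $x_a$ squares to zero, so by
Fact~\ref{fact:FS} the left side is $\prod_{a=1}^n(1+x_aU_a)$. Unmatched points contribute
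the factor $1$.

We merge the two factors of each arc, taking the arcs in the order $p=k,\dots,1$. When we
reach $(i,j)$, its factors are separated only by the merged factors of the arcs nested under
it. Their product $Q$ involves only generators $u_a$ with $a\le j-2$, so $Q$ commutes with
$U_j$ and
\[
(1+x_iU_i)\,Q\,(1-x_iU_j)=(1+x_iU_i)(1-x_iU_j)\,Q=\bigl(1+x_i(u_i+\cdots+u_{j-1})\bigr)\,Q.
\]
We end with the desired factors, ordered by left endpoint. This order agrees with the given
one on each nested pair of arcs, and the factors of any other pair commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The two lemmas give \eqref{eq:key}. Integrate it over $\cB_\cM$. On the right, only the term
containing $x_{i_1}\cdots x_{i_k}$ has degree $k$, and this monomial has integral $1$. By
\eqref{eq:duality},
\[
\sum_{w\in S_n}h_w^{\cB_\cM}\,u_w=\prod_{p=1}^k(u_{i_p}+\cdots+u_{j_p-1}).
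\]
The coefficient of $u_w$ on the right is the stated number of reduced words. Applying
$u_w\mapsto\ev\partial_w=\int_{X^w}$ gives the operator form.
\end{proof}

\begin{eg}
For $n=5$ and $\cM=\{(1,4),(2,3)\}$, the proof of Lemma~\ref{lem:factor} reads
\begin{align*}
(1+x_1U_1)(1+x_2U_2)(1-x_2U_3)(1-x_1U_4)
&=(1+x_1U_1)(1+x_2u_2)(1-x_1u_4)\\
&=\bigl(1+x_1(u_1+u_2+u_3)\bigr)(1+x_2u_2).
\end{align*}
The coefficient of $x_1x_2$ is $u_1u_2+u_3u_2$, so $[\cB_\cM]=[X^{23145}]+[X^{14235}]$.
\end{eg}

Extracting the coefficient of $u_w$ from \eqref{eq:key} before integrating gives the
following formula of \cite[(6.2)]{ST26a}. We have obtained it by cancelling terms in the
pipe dream expansion, as requested in \cite[Question 6.7]{ST26a}.

\begin{cor}
For $S=\{p_1<\cdots<p_\ell\}\subset[k]$, let $N_S(w)$ count the reduced words
$s_{a_1}\cdots s_{a_\ell}$ of $w$ with $i_{p_t}\le a_t<j_{p_t}$ for all $t$. Then
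\[
\schub{w}|_{\cB_\cM}=\sum_{S\subset[k]}N_S(w)\prod_{p\in S}x_{i_p}.
\]
\end{cor}

\section{Specht polynomials and leading terms}\label{sec:specht}

Now let $\lambda$ be arbitrary. Order monomials lexicographically with
$z_n>z_{n-1}>\cdots>z_1$. For $T\in\syt(\lambda)$, let $r(a)$ be the row containing $a$ and
put
\[
m_T\coloneqq\prod_{a=1}^n(-z_a)^{r(a)-1}.
\]
Different standard tableaux give different monomials. Each factor $z_a-z_b$ of $f_T$ has
leading term $-z_b$, so $f_T$ has leading term $m_T$.

\begin{lem}\label{lem:leading}
For $T\in\syt(\lambda)$, the leading term of $\cD_{\cB_T}$ is $m_T$.
\end{lem}

\begin{proof}
Induct on $n$, the case $n=1$ being clear. Suppose that $n$ lies in row $r$ and column $c$,
and remove it to obtain $T'$. The subspace $K=\im N+\ker N^{c-1}$ has codimension
$\lambda^\top_c=r$, so the hyperplanes containing $K$ form a projective space
$P\cong\PP^{r-1}$.

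A hyperplane $H$ is $N$-stable exactly when it contains $\im N$. Its type is then $\lambda$
with a box removed from column $e$, where $e$ is least with $\ker N^e\not\subset H$. So the
stable hyperplanes whose type is the shape of $T'$ form the open subset
$\mathring P=\{H\in P\mid\ker N^c\not\subset H\}$. Hence $V_\bullet\mapsto V_{n-1}$ defines
a morphism $\pi\colon\cB_T\to P$, and the fiber of $\pi|_{\mathring\cB_T}$ over any
$H\in\mathring P$ is $\mathring\cB_{T'}\subset\Fl(H)$. A general fiber of $\pi$ is
equidimensional, is generically reduced since we are in characteristic zero, and meets
$\cB_T\setminus\mathring\cB_T$ in smaller dimension. Its cycle is therefore $[\cB_{T'}]$.

The hyperplane class of $P$ pulls back to $c_1(\cF_n/\cF_{n-1})=-x_n$. Thus $x_n^r=0$ on
$\cB_T$, and $(-x_n)^{r-1}\cap[\cB_T]=[\cB_{T'}]$. In other words,
\[
\cD_{\cB_T}=(-z_n)^{r-1}\,\cD_{\cB_{T'}}(z_1,\dots,z_{n-1})
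+(\text{terms of lower degree in }z_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:specht}]
A flag in $\cR_\cC$ is obtained by interleaving complete flags in the spaces $E_c$, with
step $a$ taken in $E_c$ when $a$ lies in column $c$ of $T(\cC)$. So
$\cR_\cC\cong\prod_c\Fl(E_c)$ has dimension $d_\lambda$, and the $x_a$ with $a$ in column
$c$ are, in order, the tautological classes of $\Fl(E_c)$. The functional $\int_{\Fl_m}$ is
alternating and takes the value $1$ on $x_1^{m-1}x_2^{m-2}\cdots x_{m-1}$, so
$\cD_{\Fl_m}=\prod_{a<b}(z_a-z_b)$. Multiplying over the columns gives
$\cD_{\cR_\cC}=f_{T(\cC)}$.

Next we show that $[\cR_\cC]$ is an integer combination of the $[\cB_S]$,
$S\in\syt(\lambda)$. Place a basis of $E_c$ in the boxes of column $c$ of $\lambda$. Let $N$
move each basis vector one box to the left and kill $E_1$, and let $D$ act on $E_c$ by the
scalar $c$. Then $\cR_\cC\subset\cB_D$. For $t\neq0$, the matrix $N+tD$ is triangular with
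distinct eigenvalues on the span of each row, and so is conjugate to $tD$. Therefore
$\cB_{N+tD}$ contains a $\GL_n$-translate of $\cR_\cC$, which has the same homology class.
Triangulating the pair $(\Fl_n,\cB_N)$, choose an open neighborhood of $\cB_N$ that
deformation retracts onto it. Since $\Fl_n$ is compact, this neighborhood contains
$\cB_{N+tD}$ for small $t$. So $[\cR_\cC]$ comes from $H_{2d_\lambda}(\cB_N)$, which is
generated by the $[\cB_S]$.

In particular, for standard $T$ we can write
\[
f_T=\sum_{S\in\syt(\lambda)}g_{TS}\,\cD_{\cB_S}\qquad\text{with }g_{TS}\in\ZZ.
\]
By Lemma~\ref{lem:leading} the $\cD_{\cB_S}$ have distinct leading monomials, so they are
linearly independent. Comparing leading terms gives $g_{TT}=1$, and $g_{TS}=0$ whenever the
monomial of $m_S$ exceeds that of $m_T$. The matrix $(g_{TS})$ is thus unitriangular, and
inverting it writes each $[\cB_S]$ as an integer combination of the $[\cR_\cC]$.
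\end{proof}

\begin{thebibliography}{99}

\bibitem{BB93} N.~Bergeron and S.~Billey, \emph{RC-graphs and Schubert polynomials},
Experiment. Math. \textbf{2} (1993), 257--269.

\bibitem{BGG73} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand, \emph{Schubert cells and
cohomology of the spaces $G/P$}, Russian Math. Surveys \textbf{28} (1973), no.~3, 1--26.

\bibitem{BJS93} S.~Billey, W.~Jockusch, and R.~P. Stanley, \emph{Some combinatorial
properties of Schubert polynomials}, J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{CK08} S.~Cautis and J.~Kamnitzer, \emph{Knot homology via derived categories of
coherent sheaves, I: the $\mathfrak{sl}(2)$-case}, Duke Math. J. \textbf{142} (2008),
511--588.

\bibitem{FS94} S.~Fomin and R.~P. Stanley, \emph{Schubert polynomials and the nilCoxeter
algebra}, Adv. Math. \textbf{103} (1994), 196--207.

\bibitem{Fun03} F.~Y.~C. Fung, \emph{On the topology of components of some Springer fibers
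and their relation to Kazhdan--Lusztig theory}, Adv. Math. \textbf{178} (2003), 244--276.

\bibitem{GP92} A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the
$q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem{Gu89} J.~J. G\"uemes, \emph{On the homology classes for the components of some
fibres of Springer's resolution}, Ast\'erisque \textbf{173--174} (1989), 257--269.

\bibitem{LS82} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Polyn\^omes de Schubert},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 447--450.

\bibitem{vL00} M.~A.~A. van Leeuwen, \emph{Flag varieties and interpretations of Young
tableau algorithms}, J. Algebra \textbf{224} (2000), 397--426.

\bibitem{PSA26} M.~Precup and C.~Sabando-Alvarez, \emph{Ideals defining components of two-row
Springer fibers}, arXiv:2606.07507.

\bibitem{RT19} H.~M. Russell and J.~Tymoczko, \emph{The transition matrix between the Specht
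and web bases is unipotent with additional vanishing entries}, Int. Math. Res. Not. (2019),
1479--1502.

\bibitem{Spa76} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on
the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\bibitem{ST25} H.~Spink and V.~Tewari, \emph{Richardson tableaux and Schubert positivity},
preprint, 2025.

\bibitem{ST26a} H.~Spink and V.~Tewari, \emph{The Springer geometry of Specht polynomials,
and Schubert cycle positivity for two-row Springer fiber components}, arXiv:2607.17487.

\bibitem{ST26b} H.~Spink and V.~Tewari, \emph{Long range divided differences, clusters, and
Graham-positivity}, arXiv:2609.10735.

\bibitem{St88} R.~Steinberg, \emph{An occurrence of the Robinson--Schensted correspondence},
J. Algebra \textbf{113} (1988), 523--528.

\bibitem{SW12} C.~Stroppel and B.~Webster, \emph{2-block Springer fibers: convolution
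algebras and coherent sheaves}, Comment. Math. Helv. \textbf{87} (2012), 477--520.

\end{thebibliography}

\end{document}
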